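\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\IP}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\Mb}{M_{\mathrm{ball}}}
\newcommand{\Md}{M_{\mathrm{disk}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Santal\'o's problem]{Santal\'o's problem for small and large convex surfaces in hyperbolic space}
\author{Claude}
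\date{Autonomous unpublished manuscript}

\begin{abstract}
Santal\'o's problem asks for the convex surfaces of given area in hyperbolic three-space with the least total mean curvature. We solve it outside a bounded range of areas. Geodesic spheres are minimizers exactly when the area is at most $2\pi$. For every sufficiently large area, the only minimizer is the doubly covered round disk. The proofs rest on two nonlinear versions of the Hsiung--Minkowski integral formulas.
\end{abstract}

\maketitle

\section{Main results}

Which convex surfaces of area $A$ in $\Hy^3$ have the least total mean curvature $M=\int H$? This is \emph{Santal\'o's problem}. Here $H$ is the sum of the principal curvatures, and doubly covered planar convex sets are admitted. The geodesic sphere and the doubly covered round disk give the values
\[
\Mb(A)=\sqrt{16\pi A+4A^2}\qquad\text{and}\qquad \Md(A)=\frac{\pi}{2}\sqrt{8\pi A+A^2}.
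\]

We first find the exact range in which the sphere is optimal. The inequality $M\geq\Mb(A)$ holds for all convex surfaces of area $A$ if and only if $A\leq 2\pi$, and the sphere is the only minimizer when $A<2\pi$ (Theorem~\ref{small}). We then show that, for all areas above a constant $A_0$, the minimum is $\Md(A)$ and only the double disk attains it (Theorem~\ref{large}). Along the way we obtain the sharp linear inequality $M\geq\frac{\pi}{2}A$ (Corollary~\ref{linear}).

The problem is not solved here for $2\pi<A<A_0$, and the constant $A_0$ comes from a compactness argument. The answer in this range is of a different kind, since neither candidate is a minimizer for $2\pi<A\leq 7.66$ (Example~\ref{truncated}).

Our proof for spheres resembles the argument by which Drugan, Lee and Wheeler \cite{DLW} showed that closed homothetic soliton hypersurfaces of the inverse mean curvature flow are round. They combine two Hsiung--Minkowski formulas \cite{Hsiung} with the inequality between the first two symmetric means of the principal curvatures. In place of the position vector, our formulas use a vector field adapted to the surface (Propositions~\ref{first} and~\ref{second}). For small surfaces, an elliptic equation for this field plays the part of the soliton equation.

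\section{Santal\'o's problem - history and methods}

Minkowski \cite{Minkowski} proved that convex surfaces in $\R^3$ satisfy $M^2\geq16\pi A$, with equality for spheres. Santal\'o \cite{Santalo63} asked whether $M\geq\Mb(A)$ holds in $\Hy^3$. Naveira and Solanes observed that large double disks violate this inequality; see \cite{Natario,GS}. It does hold for horospherically convex surfaces, by Ge, Wang and Wu \cite[Theorem 6.1]{GWW}.

For general convex surfaces, Ghomi and Spruck \cite{GS} used the harmonic mean curvature flow to prove $M^2\geq 16\pi A+2A^2$. Hong \cite{Hong} sharpened this bound and records Santal\'o's problem as open. These are the results closest to ours. There are also sharp inequalities that involve the enclosed volume, such as that of Nat\'ario \cite{Natario}. Minkowski inequalities without convexity have recently been proved in $\R^3$ \cite{LL} and in the curved space forms \cite{SpaceForms}. All of these have balls as their extremals, and they do not identify the minimizers at fixed area.

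Several of our tools are borrowed. Solving an auxiliary equation to control a trace, and then applying a pointwise inequality of symmetric means, is the scheme of Reilly \cite{Reilly}, Cabr\'e \cite{Cabre}, and De Lellis and Topping \cite{DT}. The $L^1$ estimate in Lemma~\ref{existence} is the one of Brezis and Strauss \cite{BS}. Bounding a length by the flux of a unit vector field is the calibration method, as in H\'elein \cite{Helein}. The one dimensional inequality in Lemma~\ref{round} is due to Exner, Harrell and Loss \cite{EHL}.

\section{Definitions, examples and integral formulas}

\begin{definition}[\textbf{Area and total mean curvature}]
A \emph{smooth body} is a compact convex set $K\subset\Hy^3$ with nonempty interior and smooth boundary $\Sigma$. We write $\nu$ for the outer unit normal, $h=\nabla\nu\geq0$ for the second fundamental form, and $H=\tr h$. We set
\[
V=\vol K,\qquad A=|\Sigma|,\qquad M=\int_\Sigma H .
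\]
Smooth bodies are dense among compact convex sets in the Hausdorff metric. The functionals $V$, $A$, $M$ extend continuously to all such sets, and we use these extensions.
\end{definition}

For $o\in K$ we write $d=\operatorname{dist}(o,\cdot)$. In the Klein model centered at $o$ we have $|x|=\tanh d$, and $K$ is a Euclidean convex set with a support function $s_K$. Santal\'o's formula for the measure of the planes meeting $K$ \cite[Chapter 17]{SantaloBook} reads
\begin{equation}\label{planes}
M=2V+2\int_{\mathbb{S}^2}\Psi(s_K),\qquad \Psi(s)=\int_0^s\frac{du}{(1-u^2)^2}.
\end{equation}

\subsection{Balls and double disks}

\begin{example}[\textbf{Planar sets}]\label{planar}
A convex set $D$ in a totally geodesic plane has $A=2|D|$ and $M=\pi|\partial D|$. The isoperimetric inequality in $\Hy^2$ states that $|\partial D|^2\geq4\pi|D|+|D|^2$, with equality only for round disks. Hence $M\geq\Md(A)$ for planar sets, with the same equality case. The disk of radius $R$ has
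\begin{equation}\label{diskvalues}
A=4\pi(\cosh R-1),\qquad M-\frac{\pi}{2}A=2\pi^2\left(1-e^{-R}\right).
\end{equation}
\end{example}

\begin{example}[\textbf{Truncated balls}]\label{truncated}
A ball with principal curvatures $\kappa>1$ has $A=4\pi/(\kappa^2-1)$ and $M=2\kappa A=\Mb(A)$. At this area, $\Mb'=\kappa+\kappa^{-1}$. Cut off a small cap by a plane, leaving a flat face of radius $\varrho$, and put $s=\sinh\varrho$. Up to $O(s^6)$, the cap and the face have areas
\[
\pi s^2+\frac{\pi}{4}(\kappa^2-1)s^4\qquad\text{and}\qquad \pi s^2-\frac{\pi}{4}s^4 .
\]
The new edge has length $2\pi s$ and exterior angle $\arcsin(\kappa\tanh\varrho)$, and it contributes their product to $M$. So $A$ changes by $-\frac{\pi}{4}\kappa^2s^4+O(s^6)$, and $M$ changes by $-\frac{\pi}{6}\kappa(3+\kappa^2)s^4+O(s^6)$. The truncated ball therefore satisfies
\[
M-\Mb(A)=\frac{\pi\kappa}{12}\,(\kappa^2-3)\,s^4+O(s^6),
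\]
locally uniformly in $\kappa$. The condition $\kappa^2<3$ says that the ball has area greater than $2\pi$. Adjusting $\kappa$, we obtain bodies of any prescribed area $A>2\pi$ with $M<\Mb(A)$.

Since $\Mb(A)\leq\Md(A)$ for $A\leq 8\pi(\pi^2-8)/(16-\pi^2)=7.66\ldots$, these bodies also beat the double disk in that range.
\end{example}

\begin{lemma}[\textbf{Comparison with a projection}]\label{projection}
Let $D$ be the orthogonal projection of $K$ to a plane through $o\in K$. Then $M(K)\geq\Md(2|D|)+2V(K)$.
\end{lemma}

\begin{proof}
In the Klein model centered at $o$ the projection is the Euclidean one. If $K'$ is the mirror image of $K$ in the plane, then $D\subset\frac12(K+K')$. As $\Psi$ is increasing and convex on $[0,1)$, we get $\int\Psi(s_D)\leq\int\Psi(s_K)$. Now use \eqref{planes} and Example~\ref{planar}.
\end{proof}

\subsection{Two nonlinear Hsiung--Minkowski formulas}

Let $K$ be a smooth body, and let $J$ be rotation by $\frac{\pi}{2}$ in $T\Sigma$. Given a local unit tangent field $e$, put $\tau=Je$ and
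\[
\alpha=h(e,\cdot),\qquad \beta=h(\tau,\cdot),\qquad \omega=\IP{\nabla e}{\tau}.
\]
Then $\alpha\wedge\beta=\det h\,dA$, and the Gauss and Codazzi equations give
\begin{equation}\label{structure}
d\omega=(1-\det h)\,dA,\qquad d\beta=\alpha\wedge\omega .
\end{equation}

\begin{proposition}[\textbf{First integral formula}]\label{first}
Let $\xi=\cos\phi\,\nu+\sin\phi\,e$ be a $C^1$ unit vector field along $\Sigma$, with $0\leq\phi<\pi$. Put $e'=\cos\phi\,e-\sin\phi\,\nu$. Then
\begin{equation}\label{HM1}
M=\int_\Sigma\left(\IP{\nabla_e\xi}{e'}+\frac{\phi}{\sin\phi}\IP{\nabla_\tau\xi}{\tau}\right)+\int_\Sigma(1-\phi\cot\phi)\,h(\tau,\tau),
\end{equation}
and the last integrand is nonnegative. Where $\phi=0$, the choice of $e$ is arbitrary.
\end{proposition}

\begin{proof}
Where $\phi>0$ we have $\nabla\xi=(d\phi+\alpha)\,e'+(\sin\phi\,\omega+\cos\phi\,\beta)\,\tau$. For a function $w=w(\phi)$, it follows that
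\begin{equation}\label{divergence}
\Div_\Sigma(we)=w'\big(\IP{\nabla_e\xi}{e'}-h(e,e)\big)+\frac{w}{\sin\phi}\big(\IP{\nabla_\tau\xi}{\tau}-\cos\phi\,h(\tau,\tau)\big).
\end{equation}
Take $w=\phi$. The field $\phi e=\frac{\phi}{\sin\phi}\xi^\top$ is $C^1$ on $\Sigma$. It agrees with $\xi^\top$ to first order where $\phi=0$, so \eqref{divergence} holds there too. Integration gives \eqref{HM1}.
\end{proof}

The function $G(\phi)=\cos\phi+\phi/\sin\phi$ has $G'=\cos\phi\,(\sin\phi\cos\phi-\phi)/\sin^2\phi$. Its minimum on $[0,\pi)$ is at $\frac{\pi}{2}$ and is nondegenerate. Thus, for some $c>0$,
\begin{equation}\label{G}
G(\phi)\geq\frac{\pi}{2}+c\cos^2\phi .
\end{equation}
For $o$ in the interior of $K$ and $\xi=\nabla d$, we have $\phi<\frac{\pi}{2}$, and \eqref{HM1} becomes
\begin{equation}\label{radial}
M=\int_\Sigma G(\phi)\coth d+\int_\Sigma(1-\phi\cot\phi)\,h(\tau,\tau).
\end{equation}
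Together with \eqref{diskvalues} and \eqref{G}, this proves the following.

\begin{corollary}[\textbf{Sharp linear inequality}]\label{linear}
Every compact convex set in $\Hy^3$ satisfies $M\geq\frac{\pi}{2}A$, and the constant is optimal.
\end{corollary}

\begin{proposition}[\textbf{Second integral formula}]\label{second}
Let $q\in C^1[0,\infty)$ be positive on $(0,\infty)$ and equal to $\sin w$ near $w=0$. Put $g=q/w$ and $p=-1+\int_0^wq$. For a tangent field $W=we$ of class $W^{1,4}$, where $w=|W|$, define endomorphisms of $T\Sigma$ by
\[
C_W=e\otimes e+\frac{wq'(w)}{q(w)}\,\tau\otimes\tau,\qquad B=\nabla^\Sigma W+C_W\,h,
\]
with $C_0=I$. Then
\begin{equation}\label{HM2}
4\pi=\int_\Sigma\big(g\det B-(p+q')\det h+p\big).
\end{equation}
\end{proposition}

\begin{proof}
The coefficients depend continuously on $W$, so we may assume that $W$ is smooth. The form
\[
\Theta=(p+1)\,\omega+q\,\beta=\frac{p+1}{w^2}\IP{\nabla W}{JW}+g\,h(JW,\cdot)
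\]
is $C^1$ on $\Sigma$. Where $W\neq0$ we have $g\det B\,dA=(dw+\alpha)\wedge(q\omega+q'\beta)$, and \eqref{structure} gives
\[
d\Theta=\big(g\det B-q'\det h-(p+1)(\det h-1)\big)\,dA .
\]
Both sides vanish in the interior of $\{W=0\}$, so the identity holds everywhere by continuity. Integrate it and use the Gauss--Bonnet formula $\int(\det h-1)=4\pi$.
\end{proof}

\section{Rigidity of small spheres}

\begin{theorem}[\textbf{The exact range of Santal\'o's inequality}]\label{small}
Every compact convex set in $\Hy^3$ with $0<A\leq2\pi$ satisfies $M\geq\Mb(A)$. If $A<2\pi$, equality holds only for geodesic balls. For each $A>2\pi$ there is a convex body of area $A$ with $M<\Mb(A)$.
\end{theorem}

We first choose the function $q$. Let $w_0\in(2,3)$ be the solution of $w_0\cot w_0=-1$, and put
\[
g_0=\frac{\sin w_0}{w_0}=-\cos w_0=(1+w_0^2)^{-1/2}<\frac12 .
\]
Define $q$, together with a weight $\psi$, by
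\[
\begin{aligned}
q&=\sin w, & \psi&=1 &&\text{for } w\leq w_0,\\
q&=g_0w_0^2/w,\quad & \psi&=1+2\log(w/w_0)\quad &&\text{for } w\geq w_0 .
\end{aligned}
\]
Then $q$ is $C^1$ and $|wq'/q|\leq1$, so that $\|C_W\|\leq1$.

\begin{lemma}[\textbf{Pointwise inequalities}]\label{pointwise}
We have $p+q'\geq0$ and $g\psi\leq1$. The function $\sigma=3\psi(1-g\psi)-p-1$ vanishes at $w=0$ and is positive for $w>0$.
\end{lemma}

\begin{proof}
For $w\leq w_0$ we have $p=-\cos w=-q'$ and $g\leq1$. There $\sigma>0$ is the Cusa--Huygens inequality $3\sin w<w(2+\cos w)$. It holds because $w-3\sin w/(2+\cos w)$ has derivative $(1-\cos w)^2/(2+\cos w)^2$.

For $w=w_0e^{l}$ with $l\geq0$ we have $g=-q'=g_0e^{-2l}$ and $p=g_0+g_0w_0^2\,l$. Hence $p+q'\geq0$ and $g\psi\leq g_0$. Since $g_0w_0^2<w_0<3$, we obtain $3\psi(1-g\psi)>\frac32+3l>p+1$.
\end{proof}

For an endomorphism $B$ of $T\Sigma$, let $\Tr B=\tr B-i\tr(JB)\in\mathbb{C}$. The inequality of symmetric means takes the form
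\begin{equation}\label{Newton}
\det B\leq\tfrac14|\Tr B|^2,
\end{equation}
whether or not $B$ is symmetric. If $v_1,v_2$ are unit principal directions with curvatures $\kappa_1,\kappa_2\geq0$, then
\begin{equation}\label{traceCh}
|\Tr(C_Wh)|\leq\kappa_1|C_Wv_1|+\kappa_2|C_Wv_2|\leq H .
\end{equation}

\begin{lemma}[\textbf{Existence of an adapted field}]\label{existence}
Let $K$ be a smooth body and let $\kappa>M/(2A)$. There is a tangent field $W$ of class $W^{1,4}$ with $\int_\Sigma|\Tr B|\leq M$ such that, at almost every point,
\[
\text{either}\quad |\Tr B|=2\kappa\psi(w),\qquad\text{or}\quad W=0\ \text{ and }\ |\Tr B|\leq2\kappa .
\]
Its $C^{1/2}$ norm is bounded in terms of $\kappa$, $\max H$, and the constant in the estimate $\|\nabla U\|_{C^{1/2}}\leq C\|\Delta U\|_\infty$ on $\Sigma$.
\end{lemma}

\begin{proof}
For $U=u+iv$ put $W_U=\nabla u+J\nabla v$, so that $\Tr\nabla^\Sigma W_U=\Delta U$. Fix $\eta\in(0,1)$. Given a continuous tangent field $Z$, set $\ell=2\kappa\psi(|Z|)$ and $F=\Tr(C_Zh)$. Identify $\mathbb{C}$ with $\R^2$. The functional
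\[
\int_\Sigma\left(\tfrac12|\nabla U|^2+\ell\sqrt{|U|^2+\eta^2}-F\cdot U\right)
\]
is strictly convex. It is coercive on $H^1$, because $\int\ell\geq2\kappa A>M\geq\int|F|$ by \eqref{traceCh}. Its minimizer solves
\begin{equation}\label{PDE}
\Delta U+F=\frac{\ell\,U}{\sqrt{|U|^2+\eta^2}} .
\end{equation}
In particular $\|W_U\|_{C^{1/2}}\leq C\big(\max H+2\kappa\psi(\|Z\|_\infty)\big)$. As $\psi$ is sublinear, $Z\mapsto W_U$ is a continuous compact map of a large ball in $C^0$ to itself, and the ball does not depend on $\eta$. Schauder's theorem gives a solution of \eqref{PDE} with $Z=W_U$. For this field, both sides of \eqref{PDE} equal $\Tr B$.

Multiply \eqref{PDE} by $U/\sqrt{|U|^2+\zeta^2}$ and integrate. The multiplier is the gradient of a convex function of $U$, so the term with $\Delta U$ is nonpositive. Letting $\zeta\to0$ gives $\int|\Tr B|\leq\int|F|\leq M$.

The solutions are bounded uniformly in $\eta$. Indeed, their oscillation is bounded. If they were unbounded, integrating \eqref{PDE} would give $\int\ell\leq M+o(1)$ along a sequence, which is false. They are therefore bounded in $W^{2,4}$, and a subsequence converges in $C^1$ as $\eta\to0$.

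The limit $U$ and the field $W=W_U$ satisfy $|\Tr B|\leq2\kappa\psi(w)$, with equality on $\{U\neq0\}$. Almost everywhere on $\{U=0\}$ we have $W=0$. The $L^1$ bound passes to the limit by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
The last assertion is Example~\ref{truncated}.

\textbf{Step A.} We prove the inequality. Let $K$ be smooth, let $\kappa>\max\{\sqrt3,M/(2A)\}$, and take $W$ from Lemma~\ref{existence}. We claim that
\[
\tfrac14\,g\,|\Tr B|^2+p+1+\sigma\leq\tfrac{\kappa}{2}\,|\Tr B|\quad\text{almost everywhere}.
\]
In the first alternative of Lemma~\ref{existence}, this reads $3\psi(1-g\psi)\leq\kappa^2\psi(1-g\psi)$, which is true by Lemma~\ref{pointwise}. In the second, we have $g=1$ and $p+1=\sigma=0$, and it follows from $|\Tr B|\leq2\kappa$. Now \eqref{HM2}, \eqref{Newton} and $(p+q')\det h\geq0$ give
\begin{equation}\label{smallmain}
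4\pi+A+\int_\Sigma\sigma(w)\leq\frac{\kappa}{2}\,M .
\end{equation}
Hence $2(4\pi+A)\leq M\max\{\sqrt3,M/(2A)\}$. By continuity, this holds for all compact convex sets with $A>0$.

Suppose that $A\leq2\pi$, so that $\kappa_0=\sqrt{1+4\pi/A}\geq\sqrt3$. If $M<\Mb(A)=2\kappa_0A$, the right side is smaller than $2\kappa_0^2A=2(4\pi+A)$, a contradiction.

\textbf{Step B.} Suppose that equality holds and $A<2\pi$. Along the outer parallel bodies $K^t$ we have $A'=M$ and $M'=8\pi+4A$. This follows from the Gauss--Bonnet formula for smooth bodies, and by approximation in general. Thus $M^2-16\pi A-4A^2$ is constant in $t$. Fix $t>0$ so small that $K^t$ has area less than $2\pi$. It is again an equality case, and we let $\kappa_0>\sqrt3$ be its value of $M/(2A)$.

Take smooth bodies $K_j\to K$. The principal curvatures of $\partial K_j^t$ lie in $[\tanh t,\coth t]$, so these surfaces are radial graphs with uniform $C^2$ bounds. Apply Step A to them with $\kappa_j\to\kappa_0$. The fields $W_j$ are uniformly H\"older, and $\int\sigma(|W_j|)\to0$ by \eqref{smallmain}. So $W_j\to0$ uniformly. Taking the real part of $\Tr B$, we find
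\[
\Div W_j+H_j\leq2\kappa_0+o(1).
\]
In the weak limit, $H\leq2\kappa_0$ almost everywhere on the $C^{1,1}$ surface $\partial K^t$. The mean value of $H$ is $2\kappa_0$, so $H\equiv2\kappa_0$ and the surface is smooth. Finally, $\det h\leq\kappa_0^2$ and $\int\det h=4\pi+A=\kappa_0^2A$, so the surface is umbilic. Therefore $K^t$ is a ball, and so is $K$.
\end{proof}

\section{Rigidity of large double disks}

\begin{theorem}[\textbf{Minimizers of large area}]\label{large}
There is a constant $A_0$ such that every compact convex set $K\subset\Hy^3$ with $A\geq A_0$ satisfies $M\geq\Md(A)$. Equality holds if and only if $K$ is a round disk in a totally geodesic plane.
\end{theorem}

For $o\in K$, we measure the thickness of $K$ in the Klein model centered at $o$ by
\[
\eps(o)=\min_{|n|=1}\ \max_{x\in K}|x\cdot n|\leq1 .
\]
We will prove that, for all sufficiently large areas,
\begin{equation}\label{stable}
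M\geq\Md(A)+\min_{o\in K}\eps(o).
\end{equation}
The last term vanishes only for planar sets, so the theorem then follows from Example~\ref{planar}.

Both sides of \eqref{stable} are continuous in $K$. We therefore suppose that a sequence of smooth bodies with $A\to\infty$ violates it, and we seek a contradiction. We omit the index and pass to subsequences freely. The letters $c$ and $C$ denote positive constants independent of the index.

The proof has three parts. We show that the bodies are nearly planar, then that their projections are nearly round, and finally that their volume costs more than their thickness can gain.

\subsubsection*{{\bf Part 1:} The bodies are nearly planar}

A \emph{frame} consists of an interior point $o$ of $K$ and Klein coordinates centered at $o$ in which $|x_3|\leq\eps=\eps(o)$ on $K$. Let $\Pi=\{x_3=0\}$, let $\bar x$ be the projection of $x$ to $\Pi$, and let $t$ be the signed distance from $\Pi$. Then
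\begin{equation}\label{coordinates}
\sinh t=x_3\cosh d,\qquad \tanh t=x_3\cosh d(\bar x),\qquad \cosh d=\cosh t\,\cosh d(\bar x).
\end{equation}
We use spherical coordinates $(d,\theta,\lambda)$, where $\lambda$ is the latitude, and their orthonormal frame $E_1,E_2,E_3$. On $K\cap\{d\geq1\}$ we have $|\sin\lambda|\leq2\eps$ and $\nabla t=E_3+O(\eps e^d)$.

The projection of $K$ is a convex set $D=\{d\leq\rho(\theta)\}\subset\Pi$. Put
\[
r=\min\rho,\qquad \delta=\eps e^r,\qquad \nu_i=\IP{\nu}{E_i}.
\]
The symbols $\phi$ and $\tau$ refer to the radial field $\xi=E_1$, so that $\cos\phi=\nu_1>0$. Define the excess
\[
\E=\int_\Sigma\nu_1^2+\int_{\Sigma\cap\{d<r-1\}}(1-\phi\cot\phi)\,h(\tau,\tau).
\]

Write $A=4\pi(\cosh R-1)$. By \eqref{diskvalues}, our assumption gives, in every frame,
\begin{equation}\label{assumption}
M-\frac{\pi}{2}A\leq2\pi^2\left(1-e^{-R}\right)+\eps .
\end{equation}
It follows from \eqref{G} and \eqref{radial} that
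\begin{equation}\label{apriori}
\int_\Sigma\Big((\coth d-1)+\nu_1^2+(1-\phi\cot\phi)\,h(\tau,\tau)\Big)\leq C .
\end{equation}
Finally, let $\Gamma_s=\Sigma\cap\{d=s\}$, and let $k$ be its geodesic curvature as the boundary of $K\cap\{d=s\}$ in the sphere $\{d=s\}$. Its unit tangent is $\tau$, and
\begin{equation}\label{Meusnier}
h(\tau,\tau)=\cos\phi\coth d+k\sin\phi,\qquad |\nabla^\Sigma d|=\sin\phi .
\end{equation}

\begin{lemma}[\textbf{Existence of a large flat piece}]\label{piece}
There are frames with $\eps\to0$ and $r\to\infty$.
\end{lemma}

\begin{proof}
Start with any frames. Since $\Div E_1\geq2$, the bound \eqref{apriori} gives $2V\leq\int\nu_1\leq C\sqrt A$.

Fix $\zeta\in(0,\frac{\pi}{4})$ and integrate \eqref{divergence} for the Lipschitz field with $w=\min\{\phi,\zeta\}$. Since $h\geq0$ and $\phi<\frac{\pi}{2}$, we obtain
\[
\frac12\int_{\{\phi<\zeta\}}h(\tau,\tau)\leq\int_\Sigma\left(w'\cos\phi+\frac{w}{\sin\phi}\right)\coth d\leq2\zeta A+C .
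\]
For the last inequality, note that the bracket is bounded, and is at most $2\zeta$ outside the set $\{\phi<\frac{\pi}{4}\}$. That set has bounded area by \eqref{apriori}. The integral of $h(\tau,\tau)$ over $\{\phi\geq\zeta\}$ is at most $C(\zeta)$, again by \eqref{apriori}. Hence $\int h(\tau,\tau)=o(A)$.

Let $m(x)=\vol(K\cap B_1(x))$. A convex surface has area at most $4\pi\sinh^2s$ in any ball of radius $s$, so $\int_\Sigma m\leq CV=o(A)$. With $s_0=\frac14\log A$, the coarea formula and \eqref{Meusnier} now give
\[
\int_{s_0}^\infty\int_{\Gamma_s}(|k|+m)\,ds=o(A),\qquad \int_{s_0}^\infty|\Gamma_s|\,ds=A-o(A).
\]
So the mean value of $|k|+m$ tends to zero on some component of a regular level $\Gamma_s$ with $s\to\infty$. Traversing this closed curve periodically, we find arcs whose lengths tend to infinity and on which $\int(|k|+m)\to0$.

Move the midpoints of the arcs to a fixed point. The spheres converge to a horosphere, and the arcs converge to a horocycle. The bodies converge locally to a closed convex set $K_\infty$, which has empty interior because $\int m\to0$. Thus $K_\infty$ lies in a plane and contains a horodisk.

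Take interior points $o$ converging to a point at depth $N$ in this horodisk. In the Klein models centered at $o$, the bodies converge to the closure of $K_\infty$ in the Euclidean Hausdorff metric, by convexity. Hence $\eps\to0$ and $\liminf r\geq N$. A diagonal argument finishes the proof.
\end{proof}

Let $a(s)$ be the solid angle of $K\cap\{d=s\}$ as seen from $o$. It is a nonincreasing function of $s$.

\begin{lemma}[\textbf{The cost of thickness}]\label{cost}
There is a constant $\eta>0$ with the following property. If $5\leq N\leq s\leq r-1$ and $\eps e^s\leq\eta$, then $\nu=\pm\nabla t+O(\eps e^s)$ on $\Sigma\cap\{d\leq s\}$, and
\begin{equation}\label{costeq}
cN\eps\leq3\E+e^{2N}a(s),\qquad a(s)\leq Ce^{-s}\sqrt{\E}.
\end{equation}
The constants do not depend on $N$, $s$ or the frame.
\end{lemma}

\begin{proof}
Let $x\in\Sigma$ with $d(x)\leq s$. The unit circle about $\bar x$ lies in $D$, and by \eqref{coordinates} the points of $K$ above it have $t=O(\eps e^s)$. The directions from $x$ to these points approximate every unit vector orthogonal to $\nabla t$, with error $O(\eps e^s)$. By convexity, they have nonpositive inner product with $\nu$. This proves the first claim.

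For small $\eta$ and $1\leq u\leq s$, it follows that $1-\phi\cot\phi\geq\frac13$ on $\Gamma_u$, and that $\Gamma_u$ is transverse to the meridians. The slice $K\cap\{d=u\}$ avoids the poles, so its components are annuli. The Gauss--Bonnet formula gives $\int_{\Gamma_u}k=-a(u)$. Also $\int_{\Gamma_u}\cot\phi=-a'(u)\sinh^2u$. By \eqref{Meusnier},
\[
0\leq\int_{\Gamma_u}\frac{h(\tau,\tau)}{\sin\phi}=-\cosh^2u\;(a\tanh u)' .
\]
The coarea formula and an integration by parts yield
\[
3\E\geq-\int_1^s\cosh^2(\min\{u,N\})\,(a\tanh u)'\,du\geq2\int_1^Na\sinh^2u\,du-e^{2N}a(s).
\]

The last integral is the volume of $K\cap\{1<d<N\}$. To estimate it, let $L(\bar x)$ be the Euclidean length of the vertical chord of $K$ over $\bar x$. This is a concave function on $D$. Every Euclidean width of $K$ is at least $\eps$, so $K-K$ contains the ball of radius $\eps$, and $\max L\geq\eps$. Since $D$ contains the Euclidean disk of radius $\tanh r\geq\frac12$, concavity gives $L(0)\geq\eps/3$. It then gives
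\[
L(\bar x)\geq\frac{\eps}{3}\left(1-\frac{|\bar x|}{\tanh r}\right)\geq c\,\eps\,(1-|\bar x|^2)\qquad\text{for } d(\bar x)\leq r-1 .
\]
Integrating the volume element $(1-|x|^2)^{-2}dx$ over the chords with $1<d(\bar x)<N-1$, we get at least $cN\eps$. This proves the first inequality in \eqref{costeq}.

For the second, write $a(s)=\int_{\Sigma\cap\{d>s\}}\nu_1/\sinh^2d$. Then use the Cauchy--Schwarz inequality and the bound $\int_\Sigma e^{-2d}\leq C$ from \eqref{apriori}.
\end{proof}

We need one more estimate that is valid in every frame. The projection $\Sigma\to D$ is two-to-one over the interior and does not increase area. On $K$ we have $\coth d\geq(|\bar x|^2+\eps^2)^{-1/2}$, and hence
\[
\coth d(x)\geq\coth d(\bar x)-\min\left\{|\bar x|^{-1},\ \eps^2|\bar x|^{-3}\right\}.
\]
Integrate over $D\cap\{d<s\}$ and use $(\coth d-1)\sinh d=e^{-d}$. For every $s>0$ this gives
\begin{equation}\label{core}
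\frac{\pi}{2}\int_\Sigma(\coth d-1)\geq2\pi^2-\pi\int_0^{2\pi}e^{-\min\{\rho,s\}}\,d\theta-C\eps\,(1+\eps e^s).
\end{equation}

\begin{lemma}[\textbf{Exponential flatness}]\label{flat}
There is a constant $y_0>0$ with the following property. Call a frame \emph{flat} if $\eps+e^{-r}\leq y_0$. Then $\delta\to0$ along every sequence of flat frames with $r\to\infty$.
\end{lemma}

\begin{proof}
Put $y=\eps+e^{-r}$ and $s=\min\{r-1,\log(\eta/\eps)\}$, so that $e^{-s}\leq Cy$. Combining \eqref{G}, \eqref{radial}, \eqref{assumption} and \eqref{core}, we get $\E\leq Cy$. By \eqref{costeq}, there is a constant $C_1$ with
\begin{equation}\label{bootstrap}
N\eps\leq C_1\,y\left(1+e^{2N}\sqrt y\right)\qquad\text{for } 5\leq N\leq s .
\end{equation}
Fix $N=\max\{5,4C_1\}$. Choose $y_0$ so that $y\leq y_0$ implies $s\geq N$ and $e^{2N}\sqrt y\leq1$. In a flat frame we then have $\eps\leq y/2$, that is, $\eps\leq e^{-r}$. If moreover $r\to\infty$, then \eqref{bootstrap} gives $\limsup\delta\leq2C_1/N$ for every $N\geq5$.
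\end{proof}

From now on we use only sequences of flat frames with $r\to\infty$. They exist by Lemma~\ref{piece}.

\begin{lemma}[\textbf{Moving the center}]\label{move}
Let $o'$ be an interior point of $K$ with $d(\bar o')\leq1$. Suppose that $D$ contains the disk of radius $r'$ about $\bar o'$, where $|r'-r|\leq1$. Then the frames at $o'$ are eventually flat, and their value of $\min\rho$ is at least $r'-o(1)$.
\end{lemma}

\begin{proof}
Move $o'$ to the origin by a bounded translation along $\Pi$, followed by a vertical translation of length $O(\eps)$. Afterwards $|x_3|\leq C\eps$ on $K$, so $\eps(o')\leq C\eps$. The projection of $K$ contains a centered Euclidean disk of radius $\frac12$. Hence any minimizing vector $n$ at $o'$ is within $C\eps$ of the vertical.

Thus the new plane and center are the images of $\Pi$ and $\bar o'$ under an isometry within $C\eps$ of the identity. This isometry moves the points of $\{d\leq r+2\}$ by $O(\delta)$. So every point of the disk of radius $r'$ about $o'$ in the new plane is within $O(\delta)$ of $K$, and hence of its new projection. That projection is convex, so it contains the concentric disk of radius $r'-O(\delta)$.
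\end{proof}

\subsubsection*{{\bf Part 2:} The projections are nearly round}

Fix $T\geq1$ and let $\Sh=\{r-1\leq d\leq r+T+1\}$. Constants may now depend on $T$. By \eqref{coordinates}, the points of $K$ with $d(\bar x)\leq r+T+1$ have $t=O(\delta)$. The Jacobian of the projection $\Sigma\to D$ is $\mathcal J=|\IP{\nu}{\nabla t}|/\cosh^2t$.

\begin{lemma}[\textbf{Tilt near the rim}]\label{shell}
On $\Sigma\cap\Sh$ we have $1-\mathcal J\leq C(\nu_1^2+\delta^2)$. For every continuous function $y(\theta)\geq0$,
\begin{equation}\label{tilt}
\int_{\Sigma\cap\Sh}y(\theta)\,(\nu_1+|\nu_2|+\delta)\leq C\delta e^r\int_0^{2\pi}y\,d\theta .
\end{equation}
If $\rho\leq r+T$ everywhere, then
\begin{equation}\label{areas}
0\leq A-2|D|=\int_\Sigma(1-\mathcal J)\leq C\min\left\{\delta e^r,\ \E+\delta^2e^r\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\Sigma\cap\Sh$ have longitude $\theta$. Choose points of $K$ above the two points of $D$ with polar coordinates $(r-2,\theta\pm e^{-r})$. Their distances from $x$ lie between $\frac12$ and $C$. By the law of sines, their directions from $x$ are $-a_1E_1\pm a_2E_2+O(\delta)$, with $|a_1|\leq1$ and $a_2\geq c$. Convexity gives
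\[
|\nu_2|\leq C(\nu_1+\delta).
\]
The bound on $1-\mathcal J$ follows, since $\nabla t=E_3+O(\delta)$.

The radial projection of $\Sigma$ to the unit sphere is injective and has Jacobian $\nu_1/\sinh^2d$. It maps $\Sigma\cap\Sh$ into $\{|\sin\lambda|\leq2\eps\}$. Thus
\[
\int_{\Sigma\cap\Sh}y\,\nu_1\leq C\eps e^{2r}\int y\,d\theta,\qquad \int_{\Sigma\cap\Sh}y\leq\int_{\Sigma\cap\Sh}y\,(2\mathcal J+C\nu_1)\leq Ce^r\int y\,d\theta .
\]
This proves \eqref{tilt}.

On $\Sigma\cap\{d\leq r-1\}$, Lemma~\ref{cost} gives $1-\mathcal J\leq C\delta^2$. In particular this set has area at most $Ce^r$. If $\rho\leq r+T$, then the rest of $\Sigma$ lies in $\Sh$, and \eqref{areas} follows.
\end{proof}

The radial field gives equality in Proposition~\ref{first}, without its last term, only when $D$ is round. To detect other shapes, we twist the field near the rim.

Fix a smooth cutoff $\chi:\R\to[0,1]$ that equals $1$ on $[0,T]$ and is supported in $[-\frac12,T+\frac12]$. Define functions of $\theta$ by
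\[
f=e^{r-\rho},\qquad f_T=1-\int_0^{\rho-r}\chi(u)e^{-u}\,du .
\]
Then $\max\{f,e^{-T-1}\}\leq f_T\leq f+e^{-T}$, and $f_T=f$ where $\rho\leq r+T$.

\begin{lemma}[\textbf{Twisted radial fields}]\label{twist}
Fix $L>0$. Uniformly over $2\pi$-periodic $C^1$ functions $b$ with $\|b\|_\infty+\|b'\|_{L^1}\leq L$, we have
\begin{equation}\label{twisteq}
2\pi e^{r-R}+c\,e^r\E\leq\int_0^{2\pi}f_T\,\big(1+(1+o(1))\,b^2+2b'\big)\,d\theta+C\delta,
\end{equation}
where $C=C(T,L)$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{first} to
\[
\xi=\cos\gamma\,E_1+\sin\gamma\,E_2,\qquad \gamma=\arcsin\big(2e^{-d}\chi(d-r)\,b(\theta)\big).
\]
This field is radial outside $\Sh$, and it is $C^1$ near $\Sigma$. Its angle $\phi_\xi$ with $\nu$ is at most $\frac{\pi}{2}+o(1)$. Call a function \emph{negligible} if it is supported in $\Sigma\cap\Sh$ and is
\[
O\big(e^{-2r}(1+|b'|)(\nu_1+|\nu_2|+\delta)\big).
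\]
By \eqref{tilt}, a negligible function has integral $O(\eps)$.

\textbf{Step A.} We compute the first integrand in \eqref{HM1}. Let $e,e',\tau$ refer to $\xi$ in this step. Since $e=\cos\phi_\xi\,e'+\sin\phi_\xi\,\xi$, that integrand equals
\begin{equation}\label{integrand}
\cos\phi_\xi\IP{\nabla_{e'}\xi}{e'}+\frac{\phi_\xi}{\sin\phi_\xi}\IP{\nabla_\tau\xi}{\tau}-\IP{\nabla_\xi\xi}{\nu}.
\end{equation}
Put $\xi^*=-\sin\gamma\,E_1+\cos\gamma\,E_2$. In spherical coordinates,
\begin{gather*}
\nabla_{E_1}\xi=(E_1\gamma)\,\xi^*,\qquad \nabla_{E_3}\xi=\cos\gamma\coth d\;E_3,\\
\nabla_{E_2}\xi=(\coth d+E_2\gamma)\,\xi^*+\frac{\sin\gamma\tan\lambda}{\sinh d}\,E_3 .
\end{gather*}
Hence, up to $O(\eps e^{-2r})$ on $\Sigma\cap\Sh$,
\[
\nabla_{\xi^*}\xi=(\coth d+P)\,\xi^*,\qquad \nabla_\xi\xi=(Q+\sin\gamma\;E_2\gamma)\,\xi^*,
\]
where
\begin{align*}
P&=(\cos\gamma-1)\coth d+E_1(\cos\gamma)+E_2(\sin\gamma)=O\big(e^{-2r}(1+|b'|)\big),\\
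Q&=E_1(\sin\gamma)+\sin\gamma\coth d=O(e^{-r}).
\end{align*}

The first two terms of \eqref{integrand} contract $\nabla\xi$ with the tensor $\cos\phi_\xi\,e'\otimes e'+\frac{\phi_\xi}{\sin\phi_\xi}\,\tau\otimes\tau$ on $\xi^\perp$. This tensor has trace $G(\phi_\xi)$ and depends smoothly on $\nu$. It equals $\frac{\pi}{2}\,\xi^*\otimes\xi^*$ when $\nu=\pm E_3$. So, up to negligible terms, \eqref{integrand} is
\[
G(\phi_\xi)\coth d+\frac{\pi}{2}P-Q\nu_2 .
\]

\textbf{Step B.} We integrate these three terms. Since $\Div E_2=0$ and $|\sin\lambda|\leq2\eps$ on $K\cap\Sh$,
\[
\left|\int_\Sigma Q\nu_2\right|=\left|\int_KE_2Q\right|\leq Ce^{-2r}\int_{K\cap\Sh}|b'|\leq C\eps .
\]

Next, $P(x)-\mathcal J(x)P(\bar x)$ is negligible. On $\Pi$ we have
\[
P\sinh d=\partial_d\big((\cos\gamma-1)\sinh d\big)+\partial_\theta\sin\gamma .
\]
At $d=\rho$ we have $(1-\cos\gamma)\sinh\rho\leq(1+o(1))\,e^{-\rho}b^2$. Also $\int_0^\rho\partial_\theta\sin\gamma=2e^{-r}b'\,(c_\chi-f_T)$, where $c_\chi$ is a constant. Since $\int b'\,d\theta=0$, it follows that
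\[
\frac{\pi}{2}\int_\Sigma P\geq\pi\int_DP-C\eps\geq-\pi e^{-r}\int_0^{2\pi}f_T\,\big((1+o(1))\,b^2+2b'\big)\,d\theta-C\eps .
\]

Finally, $\cos\phi_\xi=\nu_1\cos\gamma+\nu_2\sin\gamma$, so $\nu_1^2\leq4\cos^2\phi_\xi$ up to a negligible term. The last integrand of \eqref{HM1} is nonnegative, and it agrees with the radial one on $\{d<r-1\}$. Using \eqref{G}, and \eqref{core} with $s=r+T+1$, we arrive at
\[
M-\frac{\pi}{2}A\geq2\pi^2-\pi e^{-r}\int_0^{2\pi}f_T\,\big(1+(1+o(1))\,b^2+2b'\big)\,d\theta+c\,\E-C\eps .
\]
Comparison with \eqref{assumption} gives \eqref{twisteq}.
\end{proof}

\begin{lemma}[\textbf{Roundness of the projection}]\label{round}
Choose flat frames in which $r$ is within $o(1)$ of its supremum over all flat frames of the body. Then $\max\rho-r\to0$.
\end{lemma}

\begin{proof}
Since $T$ is arbitrary, \eqref{twisteq} gives
\begin{equation}\label{limittest}
\int_0^{2\pi}f\,(1+b^2+2b')\,d\theta\geq2\pi e^{r-R}-o(1),
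\end{equation}
uniformly when $\|b\|_\infty+\|b'\|_{L^1}$ is bounded. Let $b$ approximate $\pm N$ times the indicator function of an arc $[\theta_1,\theta_2]$. As $0<f\leq1$, we get
\[
2N\,|f(\theta_1)-f(\theta_2)|\leq2\pi+N^2|\theta_1-\theta_2|+o(1)
\]
for each fixed $N$, uniformly in the arc. So the functions $f$ are equicontinuous. We may assume that they converge uniformly to a function $v^2$, with $v\geq0$ and $\max v=1$.

If $v>0$ everywhere, then $\rho-r$ is bounded, and \eqref{areas} shows that $2\pi e^{r-R}$ tends to $\Lambda=4\pi^2/\int v^{-2}$. If $v$ has a zero, put $\Lambda=0$. In both cases \eqref{limittest} yields
\[
-\int v^2\,(2b'+b^2)\leq\int v^2-\Lambda\qquad\text{for all periodic } b\in C^1 .
\]
By duality in $L^2(v^2d\theta)$, we have $(v^2)'=v^2y$ for a function $y$ with $\int v^2y^2\leq\int v^2-\Lambda$. Hence $v\in H^1$ and
\[
4\int v'^2+\Lambda\leq\int v^2 .
\]

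We now define $z\in H^1_{\mathrm{loc}}(\R;\mathbb{C})$ with $|z|=v$ and $z(\theta+2\pi)=-z(\theta)$. If $v>0$, take $z=ve^{i\vartheta}$ with $\vartheta'=\pi v^{-2}/\int v^{-2}$. Otherwise take $z=\pm v$, changing the sign at one zero in each period. In both cases the last inequality says that $4\int|z'|^2\leq\int|z|^2$. The Fourier series of $z$ then contains only the terms $e^{\pm i\theta/2}$. Therefore
\[
v^2=1-\mu+\mu\cos(\theta-\theta_0),\qquad 0\leq\mu\leq\tfrac12 .
\]

Suppose that $\mu>0$, and fix $u\in(0,1)$ with $e^{-2u}>1-2\mu$. Consider the disk in $\Pi$ of radius $r+u/2$ whose center has polar coordinates $(u,\theta_0+\pi)$. By the law of cosines, its radial function $\tilde\rho$ satisfies
\[
e^{r-\tilde\rho}\longrightarrow e^{-u/2}\big(\cosh u+\sinh u\,\cos(\theta-\theta_0)\big)
\]
uniformly. The limit exceeds $v^2$ when $\cos(\theta-\theta_0)=\pm1$, and hence everywhere. So this disk eventually lies in $D$, and Lemma~\ref{move} contradicts the choice of the frames. Thus $v\equiv1$.
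\end{proof}

\subsubsection*{{\bf Part 3:} The volume gives a contradiction}

\begin{proof}[Proof of Theorem~\ref{large}]
Take the frames of Lemma~\ref{round}, and put $T=1$.

\textbf{Step A.} We balance the center. By \eqref{areas}, the normalized area measures of $\Sigma$ converge to the uniform measure on the ideal boundary of $\Pi$. So the convex functions
\[
o'\longmapsto\frac1A\int_\Sigma\big(\operatorname{dist}(o',x)-\operatorname{dist}(o,x)\big)
\]
converge locally uniformly to the average of the Busemann functions over that circle. This average is strictly convex, and by symmetry its minimum is at $o$.

The functions above therefore have minimum points $o'$ with $\operatorname{dist}(o,o')\to0$. Each $o'$ is interior to $K$. Otherwise $K$ would lie on one side of a plane through $o'$, and the derivative normal to that plane would not vanish.

We pass to frames at $o'$ and keep the old notation. By Lemma~\ref{move} these frames are flat, with $r\to\infty$. We still have $\max\rho-r\to0$, because $K$ lies in a ball of radius $r+o(1)$ about the center. In addition, we now have $\int_\Sigma x/|x|=0$. Comparing the horizontal part of this integral with twice the same integral over $D$, by means of \eqref{areas}, we obtain
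\begin{equation}\label{balance}
\left|\int_0^{2\pi}e^{i\theta}\cosh\rho\,d\theta\right|\leq C\delta e^r .
\end{equation}

\textbf{Step B.} We claim that $\E\leq C\eps$. Define a number $R_0$ and a function $y(\theta)$ of mean zero by
\[
\cosh\rho=(1+y)\cosh R_0 .
\]
Then $y\to0$ uniformly, and $0\leq R-R_0\leq C\delta$ by \eqref{areas}. Taylor's formula gives
\[
f_T=f=e^{r-R_0}\big(1-y\coth R_0+(1+o(1))\,y^2\big).
\]

Let $b$ be the function of mean zero with $b'=2y$. By \eqref{balance}, the first harmonics of $y$ are $O(\delta)$. Hence $\int b^2\leq\int y^2+C\delta^2$. The integral in \eqref{twisteq} is therefore at most
\[
e^{r-R_0}\Big(2\pi+\big(1+1-4+o(1)\big)\int y^2\Big)+C\delta^2\leq2\pi e^{r-R}+C\delta .
\]
So \eqref{twisteq} gives $e^r\E\leq C\delta$, which is the claim.

\textbf{Step C.} Apply \eqref{costeq} with $s=r-1$ and a large fixed $N$. By Step B,
\[
c\,\eps\leq a(r-1)\leq Ce^{-r}\sqrt\eps .
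\]
In particular $\eps\leq Ce^{-2r}$. Since $a$ is nonincreasing,
\[
V\geq a(r-1)\int_0^{r-1}\sinh^2u\,du\geq c\,\eps e^{2r}.
\]
On the other hand, \eqref{areas} gives
\[
A-2|D|\leq C\eps+C\eps^2e^{3r}\leq C\eps e^r .
\]
We have $\Md'\leq2$ for large areas. Lemma~\ref{projection} and \eqref{assumption} now imply
\[
\eps\geq M-\Md(A)\geq2V-2\,(A-2|D|)\geq\eps\left(c\,e^{2r}-Ce^r\right).
\]
This is impossible, since $\eps>0$ and $r\to\infty$. Hence \eqref{stable} holds for all sufficiently large areas, and the theorem follows.
\end{proof}

\end{document}
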